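\documentclass{amsart}

\usepackage[top=3cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\av}{av}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
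\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Cuspidal functions of arbitrary dimension in the Hall algebra of a quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any quiver over a finite field and any dimension vector, we give a closed formula for the orthogonal projection of the Hall algebra onto the space of cuspidal functions. The formula is a finite sum of numbers of filtrations, with weights determined by the Euler form and the size of the field. It attaches an explicit cuspidal function to each indecomposable representation, and these functions span the cuspidal space. The earlier descriptions, due to Hennecart and to Deng and Li, concern isotropic dimensions only. We also extend their characterization of cuspidal functions among regular cuspidal functions to wild acyclic quivers, and we construct a basis of cuspidal functions in every thin dimension.
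\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A connected graded Hopf algebra with a positive definite Hopf pairing is generated by its primitive elements, and the first step in its study is to find them. For symmetric functions they are the power sums. For the positive part of a quantum group they are the Chevalley generators. The Hall algebra $\HH$ of a quiver $Q$ over a finite field $\F_q$ contains such a positive part (\cite{Ringel, Green}), but it usually has many more primitive elements, called cuspidal functions. Sevenhant and Van den Bergh (\cite{SVdB}) showed that they are the simple root vectors of a quantum Borcherds algebra whose positive part is $\HH$. The dimensions of the cuspidal spaces are now well understood, by the work of Bozec and Schiffmann (\cite{BS}) and of Davison, Hennecart and Schlegel Mejia (\cite{DHS}). Much less is known about the functions themselves, and Schiffmann asked in \cite[\S 3.4]{SchICM} whether they can be constructed explicitly.

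Hennecart answered this question in isotropic dimensions (\cite{Hen}). He reduced it to affine quivers, and proved that for an acyclic affine quiver the cuspidal functions of dimension $r\delta$ form the kernel of one linear form on the space of regular cuspidal functions. The latter space is computed tube by tube (see also \cite{Ma}). Deng and Li (\cite{DL}) extended this theorem to tame hereditary algebras and gave an explicit basis for acyclic affine quivers. These results rest on the classification of representations in tame type. They leave out the hyperbolic dimensions, where no classification is available and where, to our knowledge, no general construction was known. In this paper we treat all quivers and all dimensions.

The paper is organized as follows. Section \ref{s2} recalls the Hall algebra and the inequalities satisfied by cuspidal dimensions. Section \ref{s3} collects the properties of the antipode and of its inverse that we need. The closed formula is proved in Section \ref{s4}. Section \ref{s5} compares cuspidal and regular cuspidal functions of an acyclic quiver, and Section \ref{s6} deals with thin dimensions. In Section \ref{s7} we characterize cuspidal functions by a single equation and study them with coefficients in a ring.

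\subsection{The main results}
Let $Q=(I,\Omega)$ be a finite quiver, possibly with loops and oriented cycles. We write $\langle-,-\rangle$ for its Euler form, $(-,-)$ for the symmetrized form and $e_i$, $i\in I$, for the coordinate vectors of $\Z^I$. We put $a_M=|\Aut(M)|$ and denote Green's scalar product by $\{-,-\}$. The fundamental set is
\[
\FC=\{\dd\in\N^I\setminus\{0\} : \dd \text{ has connected support and } (\dd,e_i)\leq 0 \text{ for all } i\in I\}.
\]
A vector $\dd\in\FC$ is isotropic if $(\dd,\dd)=0$ and hyperbolic if $(\dd,\dd)<0$. We call it \emph{degenerate} if it is isotropic and divisible. All functions of dimension $e_i$ are cuspidal, and every other cuspidal dimension lies in $\FC$ (Lemma \ref{fund}). It is therefore enough to consider $\dd\in\FC$.

\subsubsection{A closed formula for cuspidal functions}\label{defs}
A \emph{composition} of $\dd$ is a sequence $C=(\cc_1,\dots,\cc_k)$ of nonzero elements of $\N^I$ with sum $\dd$. We put
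\[
l(C)=k,\qquad \kappa(C)=\sum_{i<j}(\cc_i,\cc_j).
\]
We write $C\leq C'$ if $C'$ is obtained by replacing each part of $C$ by a composition of that part, and $C<C'$ if moreover $C'\neq C$. A \emph{signed chain} of $\dd$ is a datum
\[
\gamma=(C_0<C_1<\dots<C_s;\ \epsilon_1,\dots,\epsilon_s),\qquad s\geq 0,\quad \epsilon_r\in\{1,-1\},
\]
where the $C_r$ are compositions of $\dd$ and $\kappa(C_0)=0$. There are finitely many signed chains of $\dd$.

The signs define an ordering of the parts of $C_s=(\cc_1,\dots,\cc_k)$. Start with the parts of $C_0$ in their natural order. At step $r$, replace each part of $C_{r-1}$ by the parts of $C_r$ into which it is split, listed in their natural order if $\epsilon_r=1$ and in the reverse order if $\epsilon_r=-1$. The result is a total order $i_1\prec\dots\prec i_k$ on $\{1,\dots,k\}$, also written $\prec_\gamma$. With $t$ an indeterminate, we put
\[
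h(\gamma)=\sum_{i<j,\ i\prec j}\langle\cc_i,\cc_j\rangle,
\qquad
w_\gamma(t)=\frac{1}{l(C_0)}\prod_{r=1}^s\frac{1}{\big(tq^{\kappa(C_r)}\big)^{\epsilon_r}-1}.
\]
For representations $M,N$ of dimension $\dd$, let $n_\gamma(M,N)$ be the number of ways to choose
\begin{itemize}
\item a filtration $N=N_0\supset\dots\supset N_k=0$ with $\dim N_{i-1}/N_i=\cc_i$ for all $i$,
\item a filtration $M=M_0\supset\dots\supset M_k=0$,
\item isomorphisms $M_{u-1}/M_u\simeq N_{i_u-1}/N_{i_u}$ for $1\leq u\leq k$.
\end{itemize}

\begin{theorem}\label{main}
Let $Q$ be any quiver and $\dd\in\FC$. For representations $M,N$ of dimension $\dd$, the rational function $\sum_\gamma w_\gamma(t)q^{h(\gamma)}n_\gamma(M,N)$, where $\gamma$ runs over the signed chains of $\dd$, has no pole at $t=1$. Let $K_N(M)\in\Q$ be its value there.
\begin{enumerate}
\item The function $K_N$ is the orthogonal projection of $a_N[N]$ on $\HH^{\cusp}[\dd]$. In particular $K_N$ is cuspidal, and $\{f,K_N\}=f(N)$ for all $f\in\HH^{\cusp}[\dd]$.
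\item The functions $K_N$ with $N$ indecomposable span $\HH^{\cusp}[\dd]$.
\item If $\dd$ is not degenerate, for instance if it is hyperbolic, then every signed chain starts with $C_0=(\dd)$, no term has a pole at $t=1$, and
\begin{equation}\label{closed}
K_N(M)=\sum_{\gamma}\frac{q^{h(\gamma)}\,n_\gamma(M,N)}{\big(q^{\epsilon_1\kappa(C_1)}-1\big)\cdots\big(q^{\epsilon_s\kappa(C_s)}-1\big)}.
\end{equation}
\end{enumerate}
\end{theorem}

The number $K_N(M)$ is computed from the subquotients of $M$ and $N$ alone. It requires neither a list of the representations of $Q$ nor a knowledge of the cuspidal functions of smaller dimension, and it depends on no choice. The functions $K_N$ are not linearly independent in general, and we do not know how to extract a basis from them explicitly in an arbitrary hyperbolic dimension.

\subsubsection{Cuspidal functions as the kernel of linear forms}
Suppose that $Q$ is connected, acyclic and not of finite type. A function is \emph{regular cuspidal} if it is supported on regular representations and is orthogonal to $[R][R']$ for all nonzero regular $R,R'$. Let $\HH^{\cusp}_{\RC}[\dd]$ be the space of such functions of dimension $\dd$. For a representation $X$, define linear forms on $\HH[\dd]$ by
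\[
L_X(f)=\sum_{[N]}\frac{|\Hom(X,N)|}{a_N}f(N),\qquad L^X(f)=\sum_{[N]}\frac{|\Hom(N,X)|}{a_N}f(N).
\]
For $X=0$, both are the form $L$ of \cite{Hen}.

\begin{theorem}\label{regular}
Let $\dd\in\FC$. The space $\HH^{\cusp}[\dd]$ is the common kernel in $\HH^{\cusp}_{\RC}[\dd]$ of the forms $L_R$ and $L^R$, where $R$ runs over the regular representations, zero included, with $\dim R<\dd$. If $Q$ is affine, all these forms coincide with $L$ on $\HH^{\cusp}_{\RC}[\dd]$.
\end{theorem}

The affine case is \cite[Theorem 1.1]{Hen}, and the proof given here uses neither the description of the tubes nor a dimension count. For wild quivers, one linear form is not enough in general (Remark \ref{many}). Theorems \ref{main} and \ref{regular} also hold for finite dimensional hereditary $\F_q$-algebras (Remark \ref{species}), and in this form the second one contains \cite[Theorem 1.1]{DL}.

\subsubsection{A basis in thin dimensions}
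A dimension vector is thin if its coordinates are $0$ or $1$. Restricting to its support, we may suppose that it is $\mathbf{1}=(1,\dots,1)$. Representations of this dimension are then given by points $x\in\F_q^{\Omega}$. Let $\Phi$ be the set of functions on $\F_q$ consisting of the nontrivial multiplicative characters, extended by zero, and of
\[
u=1-\delta_0,\qquad v=1-q\delta_0,
\]
where $\delta_0$ is the characteristic function of $\{0\}$. A labelling $\phi\in\Phi^\Omega$ is \emph{balanced} if, at each vertex, the product of the labels of the incoming arrows and that of the outgoing arrows agree on $\F_q^\times$. Let $Q_\phi$ be the quiver obtained by keeping the arrows labelled $u$, reversing those labelled $v$, and replacing each other arrow by two opposite arrows.

\begin{theorem}\label{thin}
The functions $f_\phi(x)=\prod_{\alpha\in\Omega}\phi_\alpha(x_\alpha)$, for $\phi$ balanced and $Q_\phi$ strongly connected, form a basis of $\HH^{\cusp}[\mathbf{1}]$.
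\end{theorem}

\subsection{Related constructions}
In a cocommutative connected Hopf algebra over $\C$, the Eulerian idempotent projects onto the primitive elements (see \cite{Reu}). For the Jordan quiver, whose Hall algebra and antipode are studied in \cite{Chen}, Theorem \ref{main} reduces to this idempotent. Aguiar and Mahajan (\cite{AM}) constructed a deformation of it for generic braidings, related to the inverse of the Varchenko matrix. The braiding of a Hall algebra is usually not generic, as the quantum Serre relations show. What makes \eqref{closed} work is that its denominators involve only compositions of the whole vector $\dd$, to which an inequality of Kac applies.

We use the square of the antipode as a Casimir operator. The idea of detecting generators and relations with a Casimir operator goes back to Gabber and Kac (\cite{GK}), and the triangular recursion of Section \ref{s4} is analogous to the one in \cite{ABRR}. The extremal projectors of $q$-boson algebras (\cite{Nak, Mas}) are related operators, but they are written in terms of dual bases, which here would have to be known in advance.

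\section{The Hall algebra of a quiver}\label{s2}
\subsection{Notation and recollections}
All representations are finite dimensional over $\F_q$. The Euler form is
\[
\langle\dd,\dd'\rangle=\sum_{i\in I}d_id'_i-\sum_{\alpha:i\to j}d_id'_j,
\]
and $\langle\dim M,\dim N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)$. In $\langle-,-\rangle$ and $(-,-)$, a representation or a homogeneous function stands for its dimension. We write $\dd'<\dd$ if $\dd-\dd'\in\N^I\setminus\{0\}$. We denote by $S_i$ the representation of dimension $e_i$ with zero arrows.

The Hall algebra is $\HH=\bigoplus_{\dd\in\N^I}\HH[\dd]$, where $\HH[\dd]$ is the space of complex functions on the set of isomorphism classes of representations of dimension $\dd$. The characteristic function of the class of $M$ is $[M]$, and $\chi_{\dd}\in\HH[\dd]$ is the constant function $1$. With $\nu=q^{1/2}$, the operations are
\begin{gather}
(fg)(M)=\sum_{X\subset M}\nu^{\langle M/X,X\rangle}f(M/X)g(X),\label{mult}\\
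\Delta([N])=\sum_{X\subset N}\nu^{\langle N/X,X\rangle}\frac{a_{N/X}\,a_X}{a_N}[N/X]\otimes[X],\label{comult}
\end{gather}
and Green's scalar product is $\{f,g\}=\sum_{[M]}f(M)\overline{g(M)}/a_M$. By Riedtmann's formula,
\begin{equation}\label{average}
\Delta(f)(U,V)=\frac{\nu^{-\langle U,V\rangle}}{|\Ext^1(U,V)|}\sum_{\xi\in\Ext^1(U,V)}f(X_\xi),
\end{equation}
where $X_\xi$ is the middle term of $\xi$. We use the following facts.
\begin{itemize}
\item[(H1)] The product is associative, the coproduct is coassociative, and they are adjoint for $\{-,-\}$. The map $\Delta$ is multiplicative when $\HH\otimes\HH$ has the product $(x\otimes y)(z\otimes w)=\nu^{(y,z)}xz\otimes yw$ (\cite{Green}, \cite[Lecture 1]{SchLec}).
\item[(H2)] The classes of indecomposable representations generate the algebra $\HH$ (\cite{GP}, \cite[Theorem 2.4]{BG}).
\item[(H3)] If $\Ext^1(M,N)=0$, then $[M][N]$ is a nonzero multiple of $[M\oplus N]$. This is clear from \eqref{mult}.
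\end{itemize}
For a composition $C=(\cc_1,\dots,\cc_k)$ of $\dd$, let $\Delta_C:\HH[\dd]\to\HH[\cc_1]\otimes\dots\otimes\HH[\cc_k]$ be the corresponding component of the iterated coproduct. It is the identity if $k=1$. For a total order $\prec$ on $\{1,\dots,k\}$, let $m_\prec$ be the map which multiplies the $k$ tensor factors in this order. We write $m$ and $m^{\op}$ for the natural order and its opposite.

\subsection{Cuspidal functions}
A function $f$ is \emph{cuspidal} if $\Delta(f)=f\otimes1+1\otimes f$. For $\dd\neq0$, let $\HH^{\dec}[\dd]$ be the sum of the spaces $\HH[\dd']\HH[\dd-\dd']$ with $0<\dd'<\dd$. By adjunction, there is an orthogonal decomposition
\begin{equation}\label{orth}
\HH[\dd]=\HH^{\cusp}[\dd]\oplus\HH^{\dec}[\dd].
\end{equation}
We denote by $\pi$ the projection on the first summand. A \emph{monomial of length $n$} is a product $z_1\cdots z_n$ of $n\geq1$ nonzero homogeneous cuspidal functions. It follows from \eqref{orth}, by induction on $\dd$, that $\HH^{\dec}[\dd]$ is spanned by monomials of length at least $2$. By (H1),
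\begin{equation}\label{shuffle}
\Delta_C(z_1\cdots z_n)=\sum_{A}\nu^{\sigma(A)}z_{A_1}\otimes\dots\otimes z_{A_k}.
\end{equation}
Here $A=(A_1,\dots,A_k)$ runs over the ordered partitions of $\{1,\dots,n\}$ such that the product $z_{A_i}=\prod_{a\in A_i}z_a$, taken in increasing order, has dimension $\cc_i$. The exponent $\sigma(A)$ is the sum of $(z_a,z_b)$ over the pairs $a<b$ such that $a$ lies in a later block than $b$.

If $z,z'$ are homogeneous cuspidal functions with $(z,z')=0$, then $zz'-z'z$ is cuspidal by \eqref{shuffle}. It also lies in $\HH^{\dec}$, so $z$ and $z'$ commute.

\subsection{Cuspidal dimensions}
The next two lemmas are known. For the first, see \cite[Proposition 3.2]{SVdB} and \cite[Section 8]{Hen}. The second goes back to \cite{Kac}. We include the short proofs.

\begin{lemma}\label{fund}
If $\HH^{\cusp}[\dd]\neq0$, then $\dd\in\{e_i:i\in I\}\cup\FC$.
\end{lemma}
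\begin{proof}
If the support of $\dd$ is disconnected, then $\HH[\dd]=\HH^{\dec}[\dd]$ by (H3). Now suppose that $\dd$ is not a coordinate vector. Let $f\in\HH^{\cusp}[\dd]$ and $z\in\C[S_i]$ have norm one. By adjunction and \eqref{shuffle}, $fz$ and $zf$ have norm one and $\{zf,fz\}=\nu^{(\dd,e_i)}$. The Cauchy--Schwarz inequality gives $(\dd,e_i)\leq0$.
\end{proof}

\begin{lemma}\label{kac}
Let $\dd\in\FC$ and let $C$ be a composition of $\dd$ with $l(C)\geq2$. Then $\kappa(C)\leq0$. If $\kappa(C)=0$, then $\dd$ is degenerate and all parts of $C$ are proportional to $\dd$.
\end{lemma}
\begin{proof}
Let $0<\cc<\dd$, and put $\theta_i=c_i/d_i$ for $i$ in the support of $\dd$. With sums taken over this support, we have
\[
(\cc,\dd-\cc)=\sum_i\theta_i(1-\theta_i)\,d_i\,(\dd,e_i)+\frac12\sum_{i\neq j}(e_i,e_j)\,d_id_j\,(\theta_i-\theta_j)^2 .
\]
Every term is nonpositive. If the total is zero, then $\theta_i$ is a constant $\theta\in(0,1)$, because the support is connected. In that case $\cc=\theta\dd$, so $\dd$ is divisible, and $\theta(1-\theta)(\dd,\dd)=0$. The lemma follows since $2\kappa(C)=\sum_i(\cc_i,\dd-\cc_i)$.
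\end{proof}

\section{The antipode and its inverse}\label{s3}
Define graded linear maps $\Sigma_+,\Sigma_-:\HH\to\HH$ by $\Sigma_\pm(1)=1$ and, in dimension $\dd\neq0$, by
\begin{equation}\label{takeuchi}
\Sigma_+=\sum_C(-1)^{l(C)}\,m\circ\Delta_C,\qquad
\Sigma_-=\sum_C(-1)^{l(C)}\nu^{-\kappa(C)}\,m^{\op}\circ\Delta_C,
\end{equation}
where $C$ runs over the compositions of $\dd$. These are the usual formulas for the antipode and its inverse (\cite{Tak, Xiao}). Both maps act by $-1$ on cuspidal functions. We check the following standard property in order to fix the powers of $\nu$.

\begin{lemma}\label{anti}
Let $x_1,\dots,x_k$ be homogeneous and $\kappa=\sum_{i<j}(x_i,x_j)$. Then
\[
\Sigma_\pm(x_1\cdots x_k)=\nu^{\pm\kappa}\,\Sigma_\pm(x_k)\cdots\Sigma_\pm(x_1).
\]
\end{lemma}
\begin{proof}
Write $\Delta(x)=\sum x'\otimes x''$ with homogeneous terms. Grouping the compositions in \eqref{takeuchi} by their last part gives, for $x$ of nonzero dimension,
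\begin{equation}\label{rec}
\sum\Sigma_+(x')x''=0,\qquad\sum\nu^{-(x',x'')}x''\Sigma_-(x')=0 .
\end{equation}
It suffices to treat two factors $x,y$ of nonzero dimension, and we argue by induction on $\dim x+\dim y$. Applying \eqref{rec} to $xy$ gives
\[
\sum\nu^{(x'',y')}\Sigma_+(x'y')x''y''=0,\qquad
\sum\nu^{(x'',y')-(x'y',x''y'')}x''y''\Sigma_-(x'y')=0 .
\]
If we replace $\Sigma_\pm(x'y')$ by $\nu^{\pm(x',y')}\Sigma_\pm(y')\Sigma_\pm(x')$ in every term, the two sums become
\[
\sum\nu^{(x,y')}\Sigma_+(y')\Sigma_+(x')x''y'',\qquad
\sum\nu^{-(x',x'')-(x',y)-(y',y'')}x''y''\Sigma_-(y')\Sigma_-(x').
\]
These also vanish, by \eqref{rec} for $x$ and for $y$ respectively. By induction, the replacement changes no term except possibly the one with $x'=x$ and $y'=y$. Hence it does not change that term either.
\end{proof}

For a monomial $z_1\cdots z_n$, with $\kappa=\sum_{a<b}(z_a,z_b)$, we obtain
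\begin{equation}\label{mono}
\Sigma_\pm(z_1\cdots z_n)=(-1)^n\nu^{\pm\kappa}\,z_n\cdots z_1 .
\end{equation}
In particular, $\Sigma_+$ and $\Sigma_-$ are inverse to each other.

\section{The projection on cuspidal functions}\label{s4}
Throughout this section, $\dd\in\FC$ is fixed and all operators act on $\HH[\dd]$.

\subsection{The operators attached to a signed chain}
Let $\gamma$ be a signed chain with last composition $C_s=(\cc_1,\dots,\cc_k)$ and order $\prec$. Let $\succ$ be the opposite order. We put
\[
\iota(\gamma)=\sum_{i<j,\ j\prec i}(\cc_i,\cc_j),\qquad
T_\gamma=\nu^{-\iota(\gamma)}\,m_{\prec}\circ\Delta_{C_s},\qquad
U_\gamma=(-1)^k\nu^{-\iota(\gamma)}\,m_{\succ}\circ\Delta_{C_s}.
\]

\begin{lemma}\label{kernel}
For $M,N$ of dimension $\dd$, we have $T_\gamma(a_N[N])(M)=q^{h(\gamma)}n_\gamma(M,N)$.
\end{lemma}
\begin{proof}
Iterating \eqref{comult} gives
\[
\Delta_{C_s}(a_N[N])=\nu^{\sum_{i<j}\langle\cc_i,\cc_j\rangle}\sum_{N_\bullet}a_{G_1}[G_1]\otimes\dots\otimes a_{G_k}[G_k],
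\]
where $N_\bullet$ runs over the filtrations of $N$ whose quotients $G_i=N_{i-1}/N_i$ have dimensions $\cc_i$. By \eqref{mult}, the value at $M$ of $a_{G_{i_1}}[G_{i_1}]\cdots a_{G_{i_k}}[G_{i_k}]$ is $\nu^{\sum_{i\prec j}\langle\cc_i,\cc_j\rangle}$ times the number of filtrations $M_\bullet$ equipped with isomorphisms $M_{u-1}/M_u\simeq G_{i_u}$. It remains to add the exponents of $\nu$. A pair $i<j$ contributes $2\langle\cc_i,\cc_j\rangle$ if $i\prec j$. Otherwise it contributes $\langle\cc_i,\cc_j\rangle+\langle\cc_j,\cc_i\rangle-(\cc_i,\cc_j)=0$.
\end{proof}

For $C>C_s$ and $\epsilon=\pm1$, let $\gamma\cdot(C,\epsilon)$ be the signed chain obtained by appending $C$ with the sign $\epsilon$. We write $\Sigma_\epsilon$ for $\Sigma_\pm$.

\begin{lemma}\label{step}
For $\epsilon=\pm1$,
\[
\Sigma_\epsilon\circ T_\gamma=\nu^{\epsilon\kappa(C_s)}U_\gamma+\sum_{C>C_s}\nu^{\epsilon\kappa(C)}U_{\gamma\cdot(C,-\epsilon)}.
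\]
\end{lemma}
\begin{proof}
By Lemma \ref{anti},
\[
\Sigma_\epsilon\circ T_\gamma=\nu^{\epsilon\kappa(C_s)-\iota(\gamma)}\;m_\succ\circ\Sigma_\epsilon^{\otimes k}\circ\Delta_{C_s}.
\]
Expand each of the $k$ factors $\Sigma_\epsilon$ by \eqref{takeuchi}. Choosing a composition of every $\cc_i$ amounts to choosing a composition $C\geq C_s$, divided into $k$ blocks. The coproducts combine into $\Delta_C$ and the signs into $(-1)^{l(C)}$. The values of $\kappa$ on the blocks add up to $\kappa(C)-\kappa(C_s)$. The choice $C=C_s$ gives the term $\nu^{\epsilon\kappa(C_s)}U_\gamma$.

Let $C>C_s$ and $\gamma'=\gamma\cdot(C,-\epsilon)$. In the corresponding term, the blocks are multiplied in the order opposite to $\prec_\gamma$. Inside a block, the factors are multiplied in the natural order if $\epsilon=1$ and in the reverse order if $\epsilon=-1$. In both cases, the resulting order is opposite to $\prec_{\gamma'}$.

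It remains to compare the powers of $\nu$. If $\epsilon=1$, then $\iota(\gamma')=\iota(\gamma)+\kappa(C)-\kappa(C_s)$, and the exponent is
\[
\kappa(C_s)-\iota(\gamma)=\kappa(C)-\iota(\gamma').
\]
If $\epsilon=-1$, then $\iota(\gamma')=\iota(\gamma)$, and the exponent is
\[
-\kappa(C_s)-\iota(\gamma)-\big(\kappa(C)-\kappa(C_s)\big)=-\kappa(C)-\iota(\gamma').
\]
In both cases the term is $\nu^{\epsilon\kappa(C)}U_{\gamma'}$.
\end{proof}

\subsection{A cancellation identity}
We extend scalars to $\C(t)$ and put
\[
\Pi(t)=\sum_\gamma w_\gamma(t)\,T_\gamma,\qquad
E=\sum_{C:\ \kappa(C)=0}\frac{(-1)^{l(C)-1}}{l(C)}\,m^{\op}\circ\Delta_C .
\]

\begin{proposition}\label{cancel}
We have $(t\Sigma_+-\Sigma_-)\circ\Pi(t)=(1-t)E$.
\end{proposition}
\begin{proof}
Expand the left-hand side by Lemma \ref{step} and collect the terms $U_{\gamma'}$ belonging to each signed chain $\gamma'$.

Suppose that $\gamma'=\gamma\cdot(C,\epsilon)$. Only $T_{\gamma'}$ and $T_\gamma$ contribute. With $\tau=tq^{\kappa(C)}$, the coefficient of $U_{\gamma'}$ is
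\[
\nu^{-\kappa(C)}\big((\tau-1)w_{\gamma'}-w_\gamma\big)\quad\text{if }\epsilon=1,\qquad
\nu^{-\kappa(C)}\big((\tau-1)w_{\gamma'}+\tau w_\gamma\big)\quad\text{if }\epsilon=-1.
\]
Since $w_{\gamma'}=w_\gamma/(\tau^\epsilon-1)$, it is zero in both cases.

The remaining chains consist of a single composition $C$ with $\kappa(C)=0$. For such a chain, $U_{\gamma'}=(-1)^{l(C)}m^{\op}\circ\Delta_C$ and the coefficient is $(t-1)/l(C)$. These terms add up to $(1-t)E$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We show that $\Pi(t)$ is regular at $t=1$ and that $\Pi(1)=\pi$. It is enough to check this on a monomial $x=z_1\cdots z_n$ of dimension $\dd$.

Let $\kappa=\sum_{a<b}(z_a,z_b)$, and let $V$ be the span of the products of $z_1,\dots,z_n$ in all possible orders. By \eqref{shuffle}, each $T_\gamma$ preserves $V$, so $\Pi(t)x\in V\otimes\C(t)$. By \eqref{mono}, $\Sigma_+=q^\kappa\Sigma_-$ on $V$. Proposition \ref{cancel} therefore gives $(tq^\kappa-1)\Sigma_-\Pi(t)x=(1-t)Ex$, that is,
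\begin{equation}\label{value}
\Pi(t)x=\frac{1-t}{tq^\kappa-1}\,\Sigma_+Ex .
\end{equation}
There are three cases.

\emph{Case 1: $n=1$.} Then $\kappa=0$, $Ex=x$ and $\Sigma_+x=-x$. Hence $\Pi(t)x=x$.

\emph{Case 2: $n\geq2$ and $\kappa\neq0$.} The right-hand side of \eqref{value} is regular at $t=1$ and vanishes there.

\emph{Case 3: $n\geq2$ and $\kappa=0$.} By Lemma \ref{kac}, $\dd$ is isotropic and the dimensions of the $z_a$ are proportional to $\dd$. So $(z_a,z_b)=0$ for all $a,b$, and the $z_a$ commute. In \eqref{shuffle}, all exponents $\sigma(A)$ vanish, and every ordered partition of $\{1,\dots,n\}$ into nonempty blocks occurs for exactly one composition $C$, which satisfies $\kappa(C)=0$. Let $p(n,k)$ be the number of these partitions with $k$ blocks. Then
\[
Ex=\Big(\sum_{k=1}^n\frac{(-1)^{k-1}}{k}\,p(n,k)\Big)x .
\]
As $\sum_np(n,k)y^n/n!=(\exp y-1)^k$, the scalar is the coefficient of $y^n/n!$ in $\log(\exp y)=y$. It is zero because $n\geq2$. Hence $\Pi(t)x=0$.

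Thus $\Pi(1)$ is defined, is the identity on $\HH^{\cusp}[\dd]$ and vanishes on $\HH^{\dec}[\dd]$. So $\Pi(1)=\pi$. By Lemma \ref{kernel}, the rational function in the theorem is $\Pi(t)(a_N[N])(M)$. It is therefore regular at $t=1$, and $K_N=\pi(a_N[N])$. For cuspidal $f$, we get $\{f,K_N\}=\{f,a_N[N]\}=f(N)$. This proves (1).

By (H2), $\HH[\dd]$ is spanned by $\HH^{\dec}[\dd]$ and the classes of indecomposable representations. Applying $\pi$ gives (2). Finally, if $\dd$ is not degenerate, then $\kappa(C)<0$ for all $C\neq(\dd)$ by Lemma \ref{kac}. This gives (3). \qed

\subsection{Some examples}
\subsubsection{The generalized Kronecker quiver} Let $Q$ have $g\geq2$ arrows from $1$ to $2$, and let $\dd=(1,1)$. The indecomposable representations are indexed by $\mathbf{P}^{g-1}(\F_q)$. If $M$ and $N$ are indecomposable, only two chains contribute to \eqref{closed}: the chain with $s=0$, and $(\dd)<(e_1,e_2)$ with the sign $1$. For the second one, $\kappa(C_1)=h(\gamma)=-g$ and $n_\gamma(M,N)=(q-1)^2$. Hence
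\[
K_N(M)=(q-1)\Big(\delta_{[M],[N]}-\frac{q-1}{q^g-1}\Big).
\]
For $M=S_1\oplus S_2$, the terms cancel and $K_N(M)=0$. We find the functions of mean zero on $\mathbf{P}^{g-1}(\F_q)$.

\subsubsection{The quiver with $g$ loops} Let $Q$ have one vertex and $g\geq2$ loops, and let $\dd=2$. Consider pairs of one-dimensional subrepresentations $M_1\subset M$ and $N_1\subset N$. Let $n_+$ count such pairs equipped with isomorphisms $M_1\simeq N_1$ and $M/M_1\simeq N/N_1$. Let $n_-$ count those equipped with isomorphisms $M_1\simeq N/N_1$ and $M/M_1\simeq N_1$. Then
\[
K_N(M)=|\Iso(M,N)|+\frac{n_--q^{g-1}n_+}{q^{2g-2}-1}.
\]

\section{Regular cuspidal functions of acyclic quivers}\label{s5}
In this section, $Q$ is connected, acyclic and not of finite type.

\subsection{Preprojective, regular and preinjective representations}
We recall some standard facts (\cite[Chapter VIII]{ARS}, \cite{DR}). Every representation can be written $M=P\oplus R\oplus J$ with $P$ preprojective, $R$ regular and $J$ preinjective. For any representations $P,R,J$ of these three types,
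\begin{gather*}
\Hom(J,P)=\Hom(J,R)=\Hom(R,P)=0,\\
\Ext^1(P,J)=\Ext^1(R,J)=\Ext^1(P,R)=0 .
\end{gather*}
By (H3), $[M]$ is a nonzero multiple of $[P][R][J]$. The vanishing of the $\Hom$ spaces has two further consequences. The representations without preinjective summand are closed under extensions, and so are those without preprojective summand. Moreover, a regular representation has no nonzero preprojective quotient and no nonzero preinjective subrepresentation.

The indecomposable preprojective representations satisfy $\langle X,X\rangle>0$, and they can be totally ordered so that $\Ext^1(X,Y)=0$ for $X\leq Y$. The same holds for the preinjective ones. Hence, if $M$ is not regular and $\dim M\in\FC$, then $[M]\in\HH^{\dec}$ by (H3). We obtain the known inclusion (\cite[Section 6]{Hen}, \cite[Section 2]{DL})
\begin{equation}\label{incl}
\HH^{\cusp}[\dd]\subset\HH^{\cusp}_{\RC}[\dd]\qquad(\dd\in\FC).
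\end{equation}

\subsection{Proof of Theorem \ref{regular}}
For a representation $Y$ with $\dim Y<\dd$, put
\[
\lambda_Y(f)=\sum_{[N]}\frac{|\Inj(Y,N)|}{a_N}f(N),
\]
where $\Inj$ denotes the set of injective morphisms. By \eqref{mult}, $\lambda_Y(f)$ is a positive multiple of $\{f,\chi_{\dd-\dim Y}[Y]\}$. Sorting morphisms by their kernel gives, for $\dim X<\dd$,
\begin{equation}\label{LX}
L_X=\sum_{X'\subset X}\lambda_{X/X'} .
\end{equation}
The statements below about the forms $L^X$ are proved in the same way, using surjections and the products $[Y]\chi_{\dd-\dim Y}$.

\emph{Step 1: cuspidal functions lie in the common kernel.} Let $f\in\HH^{\cusp}[\dd]$. It is regular cuspidal by \eqref{incl}. If $0<\dim Y<\dd$, then $\lambda_Y(f)=0$ by \eqref{orth}. Order the vertices so that all arrows go from smaller to larger vertices. Then $\chi_{\dd}$ is a multiple of the ordered product of the $[S_i^{\oplus d_i}]$. The support of $\dd$ has at least two vertices, so $\chi_{\dd}\in\HH^{\dec}[\dd]$ and $\lambda_0(f)=0$. By \eqref{LX}, $L_X(f)=0$ whenever $\dim X<\dd$. Likewise $L^X(f)=0$.

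In Steps 2 to 4, $f\in\HH^{\cusp}_{\RC}[\dd]$ lies in the common kernel.

\emph{Step 2: $f$ is orthogonal to $[S_i]\HH$ and to $\HH[S_i]$.} Let $X=P\oplus R\oplus J$ with $\dim X<\dd$. For $N$ regular of dimension $\dd$, we have $\Hom(J,N)=0$ and $\dim\Hom(P,N)=\langle P,\dd\rangle$. Hence
\[
L_X(f)=q^{\langle P,\dd\rangle}L_R(f)=0 .
\]
By \eqref{LX} and induction on the dimension, $\lambda_X(f)=0$ for all $X$ with $\dim X<\dd$. Taking $\dim X=\dd-e_i$ shows that $f$ is orthogonal to $[S_i]\HH$, since $\chi_{e_i}=[S_i]$. The forms $L^R$ give the other assertion.

\emph{Step 3: $f$ is orthogonal to $[R]\HH[R']$ for all nonzero regular $R,R'$.} It suffices to consider a product $[R][P][R''][J][R']$ with $P$ preprojective, $R''$ regular and $J$ preinjective. The function $[R][P][R'']$ is supported on nonzero representations without preinjective summand. It is thus a linear combination of products $[P_1][R_1]$, with $P_1$ preprojective, $R_1$ regular and $P_1\oplus R_1\neq0$. Similarly, $[J][R']$ is a linear combination of products $[R_2][J_2]$, with $R_2$ regular, $J_2$ preinjective and $R_2\oplus J_2\neq0$.

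If $P_1\neq0$ or $J_2\neq0$, then $[P_1][R_1][R_2][J_2]$ vanishes on regular representations. Otherwise this product is $[R_1][R_2]$ with $R_1,R_2$ nonzero. In both cases it is orthogonal to $f$.

\emph{Step 4: $f$ is cuspidal.} Let $z_1\cdots z_n$ be a monomial with $n\geq2$. By Lemma \ref{fund} and \eqref{incl}, each $z_a$ is a multiple of some $[S_i]$ or is supported on regular representations. If $z_1$ or $z_n$ is of the first kind, the monomial is orthogonal to $f$ by Step 2. If not, it is orthogonal to $f$ by Step 3. We conclude by \eqref{orth}.

\emph{Step 5: the affine case.} If $Q$ is affine, then kernels, images and cokernels of morphisms between regular representations are regular (\cite{DR}). Let $f\in\HH^{\cusp}_{\RC}[\dd]$, let $R$ be regular with $\dim R<\dd$, and let $Y$ be a nonzero quotient of $R$. If $Y$ embeds in a regular representation $N$, then $Y$ and $N/Y$ are regular. So $\lambda_Y(f)$ is a linear combination of numbers $\{f,[R'][Y]\}$ with $R'$ and $Y$ nonzero and regular, and it vanishes. By \eqref{LX}, $L_R(f)=\lambda_0(f)=L(f)$. Likewise $L^R(f)=L(f)$. \qed

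\begin{remark}\label{many}
Let $Q$ have $g\geq4$ arrows from $1$ to $2$, and let $\dd=(1,2)\in\FC$. The regular representations $N$ of dimension $\dd$ are indexed by the planes $W\subset\F_q^g$, and every function on them is regular cuspidal. The regular representations $R$ of dimension $(1,1)$ are indexed by the lines $\ell\subset\F_q^g$. We have $\Hom(R,N)=0$, while $|\Hom(N,R)|$ is $q$ if $\ell\subset W$ and $1$ otherwise. So the cuspidal functions are those with $\sum_{W\supset\ell}f(W)=0$ for all $\ell$. These conditions are independent, as their Gram matrix is the all-ones matrix plus a positive multiple of the identity. The codimension of $\HH^{\cusp}[\dd]$ in $\HH^{\cusp}_{\RC}[\dd]$ is therefore $(q^g-1)/(q-1)$.
\end{remark}

\begin{remark}\label{species}
Let $\Lambda$ be a finite dimensional hereditary $\F_q$-algebra. Let $I$ index its simple modules, let $\dim M\in\N^I$ record composition multiplicities, and define the Euler form by $\dim_{\F_q}\Hom-\dim_{\F_q}\Ext^1$. Facts (H1)--(H3) still hold. For $i\neq j$ we have $(e_i,e_j)\leq0$, with strict inequality exactly when $i$ and $j$ are adjacent in the $\Ext$-quiver, which is acyclic. If $\Lambda$ is connected and of infinite representation type, the facts recalled in this section hold as well (\cite{ARS, DR}), with ``tame'' in place of ``affine''. The proofs of Theorems \ref{main} and \ref{regular} use nothing else, so they apply to $\Lambda$.
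\end{remark}

\section{Cuspidal functions of thin dimension}\label{s6}
\begin{proof}[Proof of Theorem \ref{thin}]
The set $\Phi$ is a basis of the space of functions on $\F_q$. Its only element which is nonzero at $0$ is $v$, and its only element with nonzero sum over $\F_q$ is $u$. The $f_\phi$, $\phi\in\Phi^\Omega$, form a basis of the functions on $\F_q^\Omega$ consisting of eigenvectors for the torus $(\F_q^\times)^I$. The invariant ones are those with $\phi$ balanced, so these form a basis of $\HH[\mathbf{1}]$.

Let $I'$ be a nonempty proper subset of $I$. For a function $f$ on $\F_q^\Omega$, define $r_{I'}f$ by setting $x_\alpha=0$ for the arrows leaving $I'$ and summing over $x_\alpha\in\F_q$ for the arrows entering $I'$. It is a function of the remaining coordinates. If $V$ and $U$ are thin with supports $I'$ and $I\setminus I'$, then $\Ext^1(U,V)$ is the space of coordinates $x_\alpha$ of the arrows entering $I'$. By \eqref{average}, $f\in\HH[\mathbf{1}]$ is therefore cuspidal if and only if $r_{I'}f=0$ for all $I'$.

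Now $r_{I'}f_\phi\neq0$ if and only if all arrows leaving $I'$ are labelled $v$ and all arrows entering $I'$ are labelled $u$. This means exactly that no arrow of $Q_\phi$ leaves $I'$. For fixed $I'$, the nonzero functions $r_{I'}f_\phi$ are linearly independent, because the corresponding labellings agree on the arrows between $I'$ and its complement. So the kernel of $r_{I'}$ is spanned by the $f_\phi$ which it contains. It follows that $\HH^{\cusp}[\mathbf{1}]$ is spanned by the $f_\phi$, with $\phi$ balanced, such that every nonempty proper subset of $I$ is left by an arrow of $Q_\phi$. This is the condition that $Q_\phi$ be strongly connected.
\end{proof}

\section{Consequences}\label{s7}
In this section, $Q$ is arbitrary and $\dd\in\FC$ is not degenerate.

\subsection{A single equation for cuspidal functions}
Let $M,N$ have dimension $\dd$. A \emph{complete collineation} of length $k$ from $M$ to $N$ is a sequence of nonzero morphisms
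\[
\varphi_1:M\to N,\qquad\varphi_{r+1}:\ker\varphi_r\to\coker\varphi_r\quad(1\leq r<k),
\]
such that $\varphi_k$ is an isomorphism. Let $b(M,N)$ be the number of those of odd length minus the number of those of even length. This kernel is a quiver analogue of the bilinear form on automorphic functions studied by Drinfeld and Wang (\cite{DW}).

\begin{cor}
A function $f\in\HH[\dd]$ is cuspidal if and only if
\[
f(M)=\sum_{[N]}\frac{b(M,N)}{a_N}f(N)\qquad\text{for all $M$ of dimension $\dd$}.
\]
\end{cor}
\begin{proof}
A complete collineation of length $k$ amounts to filtrations of $M$ and $N$ with $k$ nonzero quotients, together with isomorphisms matching these quotients in opposite orders. The computation of Lemma \ref{kernel} and \eqref{takeuchi} give $\Sigma_-(a_N[N])(M)=-b(M,N)$. The equation thus reads $\Sigma_-f=-f$, and cuspidal functions satisfy it. Conversely, it implies $\Sigma_-^2f=f$. By \eqref{mono} and Lemma \ref{kac}, $\HH^{\dec}[\dd]$ is spanned by eigenvectors of $\Sigma_-^2$ with eigenvalues $q^{-\kappa}>1$. Hence the component of $f$ in $\HH^{\dec}[\dd]$ is zero.
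\end{proof}

\subsection{Cuspidal functions with coefficients in a ring}
Let $A\subset\Q$ be the ring obtained from $\Z$ by inverting $q$ and the integers $q^{-\kappa(C)}-1$, for all compositions $C\neq(\dd)$ of $\dd$. Let $B$ be a commutative $A$-algebra. Following \eqref{average}, we call a $B$-valued function of dimension $\dd$ cuspidal if $\sum_{\xi\in\Ext^1(U,V)}f(X_\xi)=0$ for all nonzero $U,V$ with $\dim U+\dim V=\dd$. These functions form a $B$-module $\HH^{\cusp}_B[\dd]$.

\begin{cor}
The projection $\pi$ is defined over $A$, and $\HH^{\cusp}_B[\dd]=B\otimes_A\HH^{\cusp}_A[\dd]$. In particular, the dimension of the cuspidal space is the same over all fields whose characteristic divides neither $q$ nor any of the integers $q^{-\kappa(C)}-1$, $C\neq(\dd)$.
\end{cor}
\begin{proof}
By \eqref{average}, $\Delta_C=\nu^{-\sum_{i<j}\langle\cc_i,\cc_j\rangle}\av_C$, where $\av_C$ is an iterated average over extension groups. The orders of these groups are powers of $q$, so $\av_C$ is defined over $\Z[1/q]$. If $l(C)\geq2$, it kills $\HH^{\cusp}_B[\dd]$.

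The operator $T_\gamma$ is the composite of $\av_{C_s}$ with a sum over filtrations, multiplied by a scalar. This scalar is the product of the $q^{-\langle\cc_i,\cc_j\rangle}$ over the pairs $i<j$ with $j\prec i$. Hence $T_\gamma$ is defined over $\Z[1/q]$, and it kills $\HH^{\cusp}_B[\dd]$ when $s\geq1$.

By Theorem \ref{main}, $\pi=\sum_\gamma w_\gamma(1)T_\gamma$ is then an idempotent defined over $A$, and its extension $\pi_B$ is the identity on $\HH^{\cusp}_B[\dd]$. The image of $\pi_B$ consists of cuspidal functions, since this is true over $A\subset\C$. So $\HH^{\cusp}_B[\dd]$ is the image of $\pi_B$, and the image of an idempotent commutes with extension of scalars.
\end{proof}

\end{document}
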